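\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{proposition}{\textsc{Proposition}}[section]
\newtheorem{corollary}{\textsc{Corollary}}[section]
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{axiom}{\textsc{Axiom}}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{\bf Aggregation of Time Preferences in General Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ma (2026) axiomatizes inequality-averse rules for aggregating the time preferences of finitely many exponential discounters, and asks about general time-separable preferences. This paper allows any set of summable discount functions. We characterize the variational rule for every such population and identify exactly the populations for which Ma's axioms suffice. We also characterize the weighted utility rule for infinite populations, including the whole interval of exponential discounters, where the usual separability axiom is vacuous. Among compact populations with at least three members, this characterization holds if and only if distinct weightings of the individuals give distinct average discount functions.
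\end{abstract}

\section{Introduction}

A public project with long-lasting effects must be judged on behalf of people who discount the future differently. Their discount rates are often modelled by a continuous distribution \citep{Weitzman}, and many of them do not discount exponentially. Moreover, a decision maker (DM) who acts for a group tends to care about how unequally its members value the outcome \citep{JY}. Which principles lead to inequality-averse aggregation in such a society? Does the answer depend on the kind of heterogeneity present?

\citet{Ma} studies a society of finitely many exponential discounters. There, unanimity, continuity, convexity and invariance to an origin of utility characterize a \emph{variational rule}. When the invariance is weakened and separability across individuals is added, one obtains a \emph{weighted utility rule}, which averages a concave transform of the individuals' evaluations. The proofs use the fact that every vector of evaluations is produced by some stream. Ma closes by asking how far exponential discounting can be relaxed, and names time-separable preferences as the case to study. We answer this question, and remove the finiteness of the population as well.

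We begin with the variational rule. After adding continuity with respect to the remote future, we characterize it for every population and show that the cost function is unique (Theorem~\ref{t:var}). We then find the exact range of Ma's result (Theorem~\ref{t:range}). Ma's axioms deliver a minimum over weightings of the individuals if and only if the set of average discount functions is compact. With the added continuity, they do so if and only if that set is closed.

The weighted utility rule is harder. Suppose that the discount factors fill an interval. The evaluation of a stream is analytic in the discount factor, so the evaluations of any subinterval of individuals determine the stream. As a result, every preference satisfies Ma's separability axiom. We replace the equalities in that axiom by inequalities. In Ma's setting the new axiom is equivalent to separability plus unanimity. It characterizes the weighted utility rule for every closed population that is \emph{independent}, meaning that a weighting of the individuals can be recovered from its average discount function (Theorem~\ref{t:wu}). This covers the entire interval $[0,1)$ of discount factors, as well as continua of hyperbolic and quasi-hyperbolic individuals.

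One would like to dispense with independence, but this is impossible. The characterization fails for \emph{every} compact population that is not independent, and stronger separability cannot restore it (Theorem~\ref{t:sharp}). It fails, for instance, for three quasi-hyperbolic individuals who differ only in their present bias.

Like Ma, we treat individuals as states and streams as acts. In an infinite population, however, acts cannot be spliced along events, so the classical theorems on additive representation do not apply. We work instead with the probability measures that support the DM's indifference surfaces. We show that these marginal welfare weights are determined locally, compute them, and integrate.

\emph{Related Literature}.---The closest paper is \citet{Ma}, which builds on the utilitarian, maxmin and multi-utilitarian rules of \citet{CE}. \citet{DB} characterize a variational criterion whose minimum runs over discount factors, and impose unanimity for a closed set of exponential experts. \citet{DBW} treat quasi-hyperbolic experts. The derivation of the representation in Theorem~\ref{t:var} follows the duality argument of \citet{MMR} and \citet{DB}, including their use of monotone continuity. That unanimity yields weights on experts is familiar from \citet{CGV} and \citet{Hill}. The link between attainment of the minimum and continuity appears, for risk measures, in \citet{JST}. What Section~\ref{s:gen} adds is the treatment of arbitrary populations under both normalizations of utility, with necessary and sufficient conditions on the population.

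For finitely many states, the weighted utility rule and its exponential case rest on \citet{GPS} and \citet{Strz}. Our use of supporting measures comes from \citet{RSS}. \citet{PV} and \citet{Pivato} obtain integral representations for continuous acts from a family of conditional preferences, whereas we start from a single preference on a space of acts that may all be analytic. Formally, the weighted utility rule is the smooth ambiguity model of \citet{KMM}. \citet{DP} axiomatize that model when the true prior can be inferred from the state. Discount functions with a common support never have this property. Finally, our way of showing that thin sets carry little weight is modelled on the disjoint-sets criterion of \citet{Groth} and on the work of \citet{TV} on valuations, where an additive functional is given at the outset.

Section~\ref{s:setup} introduces the model. Sections~\ref{s:gen} and~\ref{s:ind} treat the variational and weighted utility rules. Section~\ref{s:app} applies the results to common families of discount functions, and Section~\ref{s:con} concludes. Proofs are in the Appendix.

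\section{The Setup}\label{s:setup}

Generations are indexed by $t\in\mathbb T=\{0,1,2,\ldots\}$. A stream is an element of $\ell_\infty$, which carries the supremum norm. Write $\one=(1,1,\ldots)$, and $\ip{d}{x}=\sum_t d_tx_t$ for $d\in\ell_1$ and $x\in\ell_\infty$. Throughout, $e$ is one of the two streams
\[
e=(1,0,0,\ldots)\quad\text{(the total case)},\qquad e=\one\quad\text{(the average case)}.
\]
A \emph{discount function} is a sequence $d\in\ell_1$ with $0\le d_t\le1$ for all $t$ and $\ip de=1$. An exponential discounter with factor $\delta\in[0,1)$ thus has $d_t=\delta^t$ in the total case and $d_t=(1-\delta)\delta^t$ in the average case. Every result below holds in both cases.

A \emph{population} is any nonempty set $D$ of discount functions. Let $\Delta(D)$ be the set of Borel probability measures $\mu$ on $D$ with $\int\|d\|_1\dd\mu<\infty$. (The norm topology and the topology of pointwise convergence give $\ell_1$ the same Borel sets.) Each such $\mu$ has an average discount function $\bar\mu$, defined by $\bar\mu_t=\int d_t\dd\mu$. Put
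\[
B(D)=\{\bar\mu:\mu\in\Delta(D)\},
\]
and let $C(D)$ be the norm closure of this convex set in $\ell_1$.

Let $K$ be the closure of $D$ in the compact metrizable space $[0,1]^{\mathbb T}$. We call $D$
\begin{itemize}
\item \emph{compact} if it is norm compact in $\ell_1$, in which case $K=D$;
\item \emph{closed} if every discount function in $K$ belongs to $D$;
\item \emph{independent} if distinct Borel probability measures on $K$ have distinct sequences of means $(\int d_t\dd\mu)_{t\in\mathbb T}$.
\end{itemize}
A finite population is compact, and it is independent exactly when its members are linearly independent. In particular, the populations in \citet{Ma} have all three properties.

\section{Axioms concerning Generations and the Variational Rule}\label{s:gen}

The DM has a weak order $\succeq$ on $\ell_\infty$. The first four axioms are those of \citet{Ma}, stated for a general population.

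\begin{axiom}[$D$-monotonicity]\label{a:mon}
Suppose $\ip dx\ge\ip dy$ for every $d\in D$. Then (a) $x\succeq y$; and (b) $x\succ y$ if one of the inequalities is strict.
\end{axiom}

\begin{axiom}[Continuity]\label{a:cont}
All upper and lower contour sets of $\succeq$ are closed.
\end{axiom}

\begin{axiom}[Convexity]\label{a:conv}
(a) Whenever $x\sim y$ and $\alpha\in(0,1)$, we have $\alpha x+(1-\alpha)y\succeq x$; and (b) the preference is strict in at least one such instance.
\end{axiom}

\begin{axiom}[Invariance with respect to the origin]\label{a:inv}
For every $a\in\R$, $x\succeq y$ iff $x+ae\succeq y+ae$.
\end{axiom}

Axiom~\ref{a:inv} concerns the origin of the present generation in the total case, and the common origin of all generations in the average case. The next axiom is a form of monotone continuity. Write $x|_nz=(x_0,\ldots,x_{n-1},z_n,z_{n+1},\ldots)$.

\begin{axiom}[Tail continuity]\label{a:tail}
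If $x\succ y$ and $z\in\ell_\infty$, then $x|_nz\succ y$ and $x\succ y|_nz$ for all large $n$.
\end{axiom}

For a compact population this axiom follows from Axioms~\ref{a:mon}(a) and~\ref{a:cont} (Lemma~\ref{l:pop}). Call a function with values in $[0,\infty]$ \emph{grounded} if its infimum is zero, and \emph{nondegenerate} if it is finite at two or more points.

\begin{theorem}\label{t:var}
For any population $D$, statements (i) and (ii) are equivalent.\\
(i) Axioms~\ref{a:mon}(a) and \ref{a:cont}--\ref{a:tail} hold.\\
(ii) For some grounded, convex, lower semicontinuous and nondegenerate $c:C(D)\to[0,\infty]$, the relation $\succeq$ is represented by
\begin{equation}\label{e:var}
I(x)=\min_{p\in C(D)}\big(\ip px+c(p)\big).
\end{equation}
The function $c$ is unique.
\end{theorem}

The minimum in \eqref{e:var} runs over limits of average discount functions. Ma's theorems give more, namely a minimum over weightings of the individuals themselves, and they do not assume tail continuity. Say that $\succeq$ is \emph{variational over $D$} if it is represented by
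\begin{equation}\label{e:varD}
\min_{\mu\in\Delta(D)}\Big(\int\ip dx\dd\mu+\gamma(\mu)\Big)
\end{equation}
for some grounded $\gamma$, the minimum being attained for every $x$. The next theorem says when each of these two features survives.

\begin{theorem}\label{t:range}
Let $D$ be any population.\\
(a) Every preference satisfying Axioms~\ref{a:mon}(a) and \ref{a:cont}--\ref{a:tail} is variational over $D$ if and only if $B(D)$ is norm closed. This holds whenever $D$ is closed.\\
(b) Every preference satisfying Axioms~\ref{a:mon}(a) and \ref{a:cont}--\ref{a:inv} is variational over $D$ if and only if $B(D)$ is norm compact. This holds whenever $D$ is compact.\\
When the condition in (a) or (b) holds, the axioms listed there are equivalent to \eqref{e:varD} with $\gamma(\mu)=c(\bar\mu)$ and $c$ as in Theorem~\ref{t:var}.
\end{theorem}

For finitely many exponential discounters, $\mu\mapsto\bar\mu$ is an affine homeomorphism of $\Delta(D)$ onto $B(D)$. Part (b) then gives Theorems~3.1 and~3.2 of \citet{Ma}.

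\section{Axioms concerning Individuals and the Weighted Utility Rule}\label{s:ind}

Ma's characterization of the weighted utility rule combines Axioms~\ref{a:mon}--\ref{a:conv} with two others.

\begin{axiom}[Invariance of preference-increasing directions]\label{a:dir}
If $ae+\alpha x\succeq ae$ for some $a\in\R$ and $\alpha>0$, then for each $a'\in\R$ there is $\alpha'>0$ with $a'e+\alpha'x\succeq a'e$.
\end{axiom}

\begin{axiom}[Invariance with respect to unconcerned individuals]\label{a:iue}
Suppose that each individual either is indifferent between $x$ and $x'$ and between $y$ and $y'$, or is indifferent between $x$ and $y$ and between $x'$ and $y'$. Then $x\succeq y$ iff $x'\succeq y'$.
\end{axiom}

In an infinite population, the exact indifferences in Axiom~\ref{a:iue} may occur only in trivial cases. We therefore use weak preferences in their place.

\begin{axiom}[Responsiveness]\label{a:resp}
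Suppose that each $d\in D$ satisfies at least one of the conditions
\begin{align*}
&\text{(a)}\quad \ip d{x'}\ge\ip dx\ \text{ and }\ \ip dy\ge\ip d{y'};\\
&\text{(b)}\quad \ip dy\ge\ip dx\ \text{ and }\ \ip d{x'}\ge\ip d{y'}.
\end{align*}
Then $x\succeq y$ implies $x'\succeq y'$.
\end{axiom}

To interpret the axiom, let the choice between $x$ and $y$ be replaced by the choice between $x'$ and $y'$. For an individual in group (a), the first option has improved and the second has deteriorated. An individual in group (b) favoured the second option and now favours the first. Nobody's case for the first option has weakened, so a DM who chose it before should choose it again. Taking $x=y$ shows that the axiom contains Axiom~\ref{a:mon}(a).

We also need a substitute for Axiom~\ref{a:mon}(b) and for the assumption that there are at least three individuals.

\begin{axiom}[Minimal sensitivity]\label{a:sens}
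(a) $x+ae\succ x$ for all $x$ and all $a>0$; and (b) for any $d,d'\in D$ there is $x\succ0$ with $\ip dx\le0$ and $\ip{d'}x\le0$.
\end{axiom}

Part (b) says that no two individuals can jointly veto every improvement on the zero stream. The following proposition compares the new axioms with the old ones.

\begin{proposition}\label{p:compare}
(a) Let $D$ be finite and independent. Then Axiom~\ref{a:resp} is equivalent to Axioms~\ref{a:mon}(a) and~\ref{a:iue} together.\\
(b) Let $D$ have at least three members, and be either finite and independent or a set of exponential discounters. Then Axiom~\ref{a:mon} implies Axiom~\ref{a:sens}.\\
(c) Let $D$ consist of exponential discounters whose factors accumulate at a point of $[0,1)$. Then every weak order satisfies Axiom~\ref{a:iue}.
\end{proposition}

\begin{theorem}\label{t:wu}
Let $D$ be closed and independent. Statements (i) and (ii) are equivalent.\\
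(i) Axioms~\ref{a:cont}, \ref{a:conv}, \ref{a:tail}, \ref{a:dir}, \ref{a:resp} and \ref{a:sens} hold.\\
(ii) There are a strictly increasing, strictly concave and differentiable $u:\R\to\R$ and a measure $\mu\in\Delta(D)$, with at least three points in its support, such that
\begin{equation}\label{e:wu}
\Phi(x)=\int u\big(\ip dx\big)\dd\mu
\end{equation}
is finite on $\ell_\infty$ and represents $\succeq$.\\
The measure $\mu$ is unique, and $u$ is unique up to a positive affine transformation. If $D$ is compact, Axiom~\ref{a:tail} can be omitted.
\end{theorem}

Axiom~\ref{a:inv} implies Axiom~\ref{a:dir}. Imposing it gives the multiplier rule, and extends Proposition~4.1 of \citet{Ma}.

\begin{corollary}\label{c:mult}
Let $D$ be closed and independent. Axioms~\ref{a:cont}--\ref{a:tail}, \ref{a:resp} and \ref{a:sens} hold if and only if statement (ii) of Theorem~\ref{t:wu} holds with $u(a)=-\exp(-a/\sigma)$ for some $\sigma\in(0,\infty)$.
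\end{corollary}

Can independence be dropped from Theorem~\ref{t:wu}? Axiom~\ref{a:dir} makes the DM use the same average discount function at the margin at every level of equal welfare. Without independence, she can keep that average fixed while moving weight among the individuals as society becomes richer. The next theorem shows that this always produces new preferences.

\begin{theorem}\label{t:sharp}
Let $D$ be compact and not independent. There is a preference with an additively separable representation $\int U(d,\ip dx)\dd\nu$ that satisfies Axioms~\ref{a:mon}--\ref{a:conv}, \ref{a:tail} and \ref{a:dir}--\ref{a:resp}, but has no representation \eqref{e:wu} with $u$ continuous and strictly increasing and $\mu\in\Delta(D)$. It can be chosen to satisfy Axiom~\ref{a:sens} too, unless every rule in Theorem~\ref{t:wu}(ii) violates that axiom.

Hence, for a compact population with at least three members, the equivalence in Theorem~\ref{t:wu} holds if and only if the population is independent.
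\end{theorem}

For finite populations this answers Ma's question with no change in the axioms.

\begin{corollary}\label{c:finite}
Let $D$ be finite with at least three members. Axioms~\ref{a:mon}--\ref{a:conv}, \ref{a:dir} and \ref{a:iue} characterize the rules in Theorem~\ref{t:wu}(ii) with strictly positive weights if and only if the members of $D$ are linearly independent.
\end{corollary}

\section{Application}\label{s:app}

We now check the conditions on $D$ for three standard families. In the average case, each sequence below is to be divided by its sum.

\begin{proposition}\label{p:examples}
(a) The exponential population with factors in a set $\Gamma\subseteq[0,1)$ is independent. Both the closedness of $D$ and that of $B(D)$ are equivalent to $\Gamma$ being relatively closed in $[0,1)$. The set $B(D)$ is compact iff $\Gamma$ is compact.\\
(b) Fix $\gamma>1$. The hyperbolic population $d_t=(1+\alpha t)^{-\gamma}$, with $\alpha$ in a compact subset of $(0,\infty)$, is compact and independent.\\
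(c) The quasi-hyperbolic population $d=(1,\beta\delta,\beta\delta^2,\ldots)$, with $(\beta,\delta)$ in a compact set $Q\subset(0,1]\times(0,1)$, is compact. It is independent if no two members share a value of $\delta$. If $Q$ is finite, it is independent iff no value of $\delta$ is shared by three members and at most one is shared by two.
\end{proposition}

For exponential discounters, then, Ma's variational theorems hold with their original axioms exactly when the set of factors is compact. If all factors in $[0,1)$ are present, tail continuity is needed, and with it both rules are characterized. In the average case the weights in \eqref{e:wu} may then be any distribution on $[0,1)$ with at least three points in its support, such as one induced by a gamma distribution of discount rates.

For quasi-hyperbolic discounters the two rules behave differently. The variational characterization holds for every compact $Q$. The weighted utility characterization holds when the long-run factor determines the present bias, and fails when $Q$ contains the four corners of a rectangle.

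\section{Conclusion}\label{s:con}

Inequality-averse aggregation requires neither exponential discounting nor a finite population. The variational rule depends on a topological property of the set of average discount functions. The weighted utility rule depends on whether these averages reveal the weights behind them.

Three questions remain. We have proved that independence is necessary only among compact populations. We have not determined whether it is necessary for the multiplier rule. Finally, Theorem~\ref{t:sharp} shows that the weighted utility rule for a dependent population needs an axiom of a different kind from separability, and we have not supplied one.

\appendix
\section{Proofs}

Write $\tau^n=0|_n\one$, and call $x|_n0$ a \emph{truncation} of $x$. Say that $D$ has \emph{uniform tails} if $\sup_{d\in D}\ip d{\tau^n}\to0$.

\begin{lemma}\label{l:pop}
(i) If $D$ is closed, then $B(D)$ is norm closed.\\
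(ii) $B(D)$ is compact iff it is closed and $D$ has uniform tails. This is the case if $D$ is compact.\\
(iii) If $D$ has uniform tails, Axioms~\ref{a:mon}(a) and~\ref{a:cont} imply Axiom~\ref{a:tail}.
\end{lemma}

\begin{proof}
(i) Let $\bar\mu_n\to p$ in $\ell_1$. A subsequence of $(\mu_n)$ converges weakly to a probability measure $\mu$ on $K$, and $\int d_t\dd\mu=p_t$ for all $t$. Thus $\int\|d\|_1\dd\mu=\|p\|_1<\infty$. In the total case $d_0=1$ on $K$. In the average case $\|d\|_1\le1$ on $K$ and $\|p\|_1=1$. In either case $\mu$-almost every $d$ is a discount function, so $\mu\in\Delta(D)$ and $p=\bar\mu$.

(ii) A subset of $\ell_1\cap[0,1]^{\mathbb T}$ is relatively compact iff its tails tend to zero uniformly, and $\ip{\cdot}{\tau^n}$ has the same supremum on $D$ and on $B(D)$. The last assertion follows from (i).

(iii) If $x\succ y$, then $x-\eps e\succ y$ and $x\succ y+\eps e$ for some $\eps>0$. For large $n$, everybody prefers $x|_nz$ to $x-\eps e$, and $y+\eps e$ to $y|_nz$.
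\end{proof}

\subsection{Proof of Theorem~\ref{t:var}}

We use an observation from \citet{Ma}. If $\succeq$ is represented by a concave $I$ with $I(0)=0$ and $I(x+ae)=I(x)+a$, then Axiom~\ref{a:conv}(b) holds iff $I$ is not linear. Indeed, a strict concavity inequality at $x,y$ persists at the indifferent streams $x-I(x)e$ and $y-I(y)e$.

(i)$\Rightarrow$(ii). Every finitely supported $z$ satisfies $|\ip dz|\le\|z\|_1$ on $D$. Suppose $e\sim0$. Then $ke\sim0$ for all integers $k$, so all finitely supported streams are indifferent to $0$. By Axiom~\ref{a:tail} so are all streams, contrary to Axiom~\ref{a:conv}(b). Hence $e\succ0$. Moreover $ae\succ0$ for all $a>0$, since otherwise $0\sim kae\succeq e$ for a large integer $k$.

Given $x$, choose $n$ with $e|_nx\succ0$ and $e\succ0|_nx$. Both spliced streams differ from $x$ in finitely many coordinates, so $x+Me\succ0$ and $e\succ x-Me$ for large $M$. By Axioms~\ref{a:cont} and~\ref{a:inv}, there is a unique number $I(x)$ with $x\sim I(x)e$. The function $I$ represents $\succeq$, is continuous, and satisfies $I(x+ae)=I(x)+a$. Axiom~\ref{a:conv}(a), applied to $x-I(x)e$ and $y-I(y)e$, shows that it is concave. It therefore has a supergradient $p\in\ell_\infty^*$ at each $x$.

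We claim that $p\in C(D)$. Clearly $p(e)=1$. If $\ip dz\ge0$ on $D$, then $p(z)\ge I(x+z)-I(x)\ge0$; in particular $p$ is positive. For each $M>0$, Axiom~\ref{a:tail} gives $x-M\tau^n\succ x-e$ for large $n$, and hence $Mp(\tau^n)<1$. So $p(\tau^n)\to0$ and $p\in\ell_1$. If $p\notin C(D)$, separation gives $z\in\ell_\infty$ with $\ip pz<m:=\inf_{d\in D}\ip dz$. Then $z-me$ has nonnegative value for every individual and negative value under $p$, a contradiction.

Define $c(p)=\sup_y(I(y)-\ip py)$ on $C(D)$. This function is nonnegative, convex and lower semicontinuous. We have $I(x)\le\ip px+c(p)$, with equality when $p$ is a supergradient at $x$. This proves \eqref{e:var}, and $x=0$ shows that $c$ is grounded. It is nondegenerate because $I$ is not linear.

Any representation as in (ii) assigns the value $a$ to $ae$, and so equals $I$. Its cost, extended by $+\infty$ to $\ell_1$, is proper, convex and lower semicontinuous. Uniqueness follows from the Fenchel--Moreau theorem.

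(ii)$\Rightarrow$(i). The function $I$ is finite, concave and monotone. It is thus bounded on bounded sets, and so continuous. If it were linear, every $p$ with $c(p)<\infty$ would equal $I$, contrary to nondegeneracy. This gives all the axioms but tail continuity. For that, it suffices by monotonicity to prove $I(x\pm M\tau^n)\to I(x)$ for each $M>0$. For the plus sign, evaluate \eqref{e:var} at a minimizer for $x$.

For the minus sign we use the inequality of \citet{Simons}: if $(g_n)$ is a uniformly bounded sequence of functions on a set $Y$, and every countable convex combination of the $g_n$ attains its infimum on $Y$, then
\[
\inf_Y\liminf_n g_n\le\sup\Big\{\inf_Yg:g\in\operatorname{conv}\{g_n\}\Big\}.
\]
Let $Y$ consist of all minimizers in \eqref{e:var} at streams of norm at most $\|x\|_\infty+M$. If $p$ is a minimizer at $y$, then $\|p\|_1\le I(y)-I(y-\one)$ and $c(p)=I(y)-\ip py$. The functions $g_n(p)=\ip p{x-M\tau^n}+c(p)$ are therefore uniformly bounded on $Y$. The combination $\sum\lambda_ng_n$ attains its infimum $I(x-M\sum\lambda_n\tau^n)$ on $Y$, and $\lim g_n\ge I(x)$. Since $x-M\tau^n$ increases with $n$, the inequality gives $I(x)\le\lim I(x-M\tau^n)\le I(x)$. \qed

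\subsection{Proof of Theorem~\ref{t:range}}

Everything except the two ``only if'' statements follows from Theorem~\ref{t:var} and Lemma~\ref{l:pop}.

Fix $d^0\in D$. Suppose that $p\in\ell_\infty^*$ lies in the weak$^*$ closure of $B(D)$ but not in $B(D)$. The preference represented by $I(x)=\min\{p(x),\ip{d^0}x\}$ satisfies Axioms~\ref{a:mon}(a) and \ref{a:cont}--\ref{a:inv}, and also Axiom~\ref{a:tail} if $p\in\ell_1$. It is not variational over $D$. Otherwise \eqref{e:varD} would equal $I$, as both assign the value $a$ to $ae$. At a stream with $p(x)<\ip{d^0}x$, a minimizer $\mu$ would give a supergradient $\bar\mu$ of $I$. Since $I=p$ near $x$, this forces $p=\bar\mu\in B(D)$.

If $B(D)$ is not closed, take $p\in C(D)\setminus B(D)$. This proves (a), and reduces (b) to the case in which $D$ does not have uniform tails. In that case there are $\eps>0$ and $d^n\in D$, $n\ge1$, with $\ip{d^n}{\tau^n}\ge\eps$. Put $\lambda_n=1/\|d^n\|_1\le1$, and pass to a subsequence along which $\lambda_n\to\lambda$. The bounded sequence $(1-\lambda_n)d^0+\lambda_nd^n$ in $B(D)$ has a weak$^*$ cluster point $p$. For $n\ge m$ we have $\lambda_n\ip{d^n}{\tau^m}\ge\max\{\lambda_n\eps,1-m\lambda_n\}$. Hence, for all $m$, $p(\tau^m)\ge\lambda\eps$ if $\lambda>0$, and $p(\tau^m)\ge1$ if $\lambda=0$. So $p\notin\ell_1$, and the preceding paragraph applies. \qed

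\subsection{A representation result for continuous acts}

In this subsection $K$ is any compact metric space, with metric $\rho$. Let $\mathcal C$ be the space of continuous real functions on $K$ with the supremum norm, and $\mathcal P$ the weakly compact set of Borel probability measures on $K$. We write $p(f)=\int f\dd p$. The letters $a,b,c$ denote numbers and constant functions.

\begin{proposition}\label{p:core}
Let $V$ be a dense linear subspace of $\mathcal C$ containing the constants. Suppose that $I:V\to\R$ has the following properties.
\begin{itemize}
\item[(I1)] $I$ is monotone, quasiconcave and continuous on finite-dimensional subspaces. Also $I(c)=c$, and $I(f+\eps)>I(f)$ for $\eps>0$.
\item[(I2)] If at each point either ($f'\ge f$ and $g\ge g'$) or ($g\ge f$ and $f'\ge g'$), then $I(f)\ge I(g)$ implies $I(f')\ge I(g')$.
\item[(I3)] If $I(c+h)\ge c$, then for every $c'$ there is $\alpha>0$ with $I(c'+\alpha h)\ge c'$.
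\item[(I4)] Each member of $\Pi_0=\{p\in\mathcal P:I\le p\text{ on }V\}$ has at least three points in its support.
\end{itemize}
Then $\Pi_0$ consists of a single measure $\mu$, and $u(I(f))=\int u(f)\dd\mu$ on $V$ for a continuously differentiable $u$ with $u'>0$. The function $u$ is affine or strictly concave.
\end{proposition}

Extend $I$ to $\mathcal C$ by $J(f)=\inf\{I(g):g\in V,\ g\ge f\}$. By density, there is a member of $V$ between $f$ and $f+\eps$ for every $f$ and $\eps>0$. From this and (I1), $J$ is monotone, upper semicontinuous and quasiconcave. Also $J(f+\eps)>J(f)$, because $J(f+\eps)\ge I(g+\eps/2)>I(g)\ge J(f)$ for $g\in V$ between $f$ and $f+\eps/2$. We do not yet know that $J$ is continuous. Define the set of supporting measures
\[
\Pi(f)=\{p\in\mathcal P:\ J(g)\ge J(f)\text{ implies }p(g)\ge p(f)\}.
\]
Whenever $p(k)>0$ for all $p\in\Pi(f)$, put
\[
R_f(h,k)=\{p(h)/p(k):p\in\Pi(f)\}.
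\]

\begin{lemma}\label{l:support}
(i) $\Pi(f)$ is nonempty, convex and compact, and $\Pi$ has a closed graph. In particular, $R_f(h,k)$ is a compact interval.\\
(ii) $\Pi(c)=\Pi_0$ for every constant $c$.\\
(iii) If $p\in\Pi(f)$, $q\in\Pi(g)$ and $p(g-f)<0$, then $q(g-f)\le0$.\\
(iv) Suppose $f=g$ wherever $h\ne0$. If $p(h)>0$ for all $p\in\Pi(f)$, then $q(h)\ge0$ for all $q\in\Pi(g)$.\\
(v) If $f=g$ on $\supp h\cup\supp k$, then $R_f(h,k)=R_g(h,k)$ whenever both are defined.\\
(vi) The set of $(s,t)\in\R^2$ for which $R_{f+sh+tk}(h,k)$ is defined and is not a singleton is Lebesgue null.
\end{lemma}

\begin{proof}
(i) The convex set $A=\{g:J(g)\ge J(f)\}$ contains all $g\ge f$. Its interior points satisfy $J(g)>J(f)$, so $f$ is on its boundary. A supporting functional at $f$ is positive, and after normalization it lies in $\Pi(f)$. Convexity is clear. Let $f_n\to f$ and $p_n\to p$ with $p_n\in\Pi(f_n)$, and let $J(g)\ge J(f)$. For $\eps>0$, upper semicontinuity gives $J(g+\eps)>J(f_n)$ for large $n$. Hence $p(g)+\eps\ge p(f)$, and $p\in\Pi(f)$.

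(ii) Let $p\in\Pi(c)$ and $g\in V$. By (I3), $I(c+\alpha(g-I(g)))\ge c$ for some $\alpha>0$, so $p(g)\ge I(g)$. Conversely, $p\in\Pi_0$ implies $J\le p$ on $\mathcal C$, and so $p\in\Pi(c)$.

(iii) The hypothesis gives $J(g)<J(f)$, whence $q(f)\ge q(g)$.

(iv) The ray $\{f+th:t\ge0\}$ meets the interior of $A$, since otherwise separation gives $p\in\Pi(f)$ with $p(h)\le0$. Thus $J(f+th)>J(f+2\eps)$ for some $t>0$ and all small $\eps>0$. Choose $v,z,v',z'\in V$ with
\begin{align*}
f+th&\le v\le f+th+\eps,& f+\eps&\le z\le f+2\eps,\\
g+th+\eps&\le v'\le g+th+2\eps,& g&\le z'\le g+\eps.
\end{align*}
Where $f=g$ we have $v'\ge v$ and $z\ge z'$. Where $h=0$ we have $z\ge v$ and $v'\ge z'$. As $I(v)>I(z)$, (I2) gives $J(g+th+2\eps)\ge I(v')\ge I(z')\ge J(g)$. Letting $\eps\to0$ yields $J(g+th)\ge J(g)$, so $q(h)\ge0$.

(v) Apply (iv) to $\pm(h-rk)$ for $r\in\R$, and then exchange $f$ and $g$.

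(vi) For rational $r$, let $Z_r$ be the set of $(s,t)$ such that $p(h-rk)$ takes both signs as $p$ ranges over $\Pi(f+sh+tk)$. These sets cover the set in question. By (i) each is a countable union of closed sets. By (iii), $Z_r$ meets each line of direction $(1,-r)$ at most once. It is therefore null by Fubini's theorem.
\end{proof}

We refer to parts (iv) and (v) as \emph{locality}.

\begin{lemma}\label{l:common}
All members of $\Pi_0$ have the same support $S$.
\end{lemma}

\begin{proof}
For $s\in K$, let $2r_s=\min_{p\in\Pi_0}p(\rho(s,\cdot))$, which is positive by (I4). The function $(\rho(s,\cdot)-r_s)^+$ vanishes near $s$ and has positive integral under every $p\in\Pi_0$. By compactness there are a partition of unity $\varphi_1,\ldots,\varphi_m$ and nonnegative $\chi_1,\ldots,\chi_m\in\mathcal C$ with $\chi_j\varphi_j=0$ and $p(\chi_j)>0$ on $\Pi_0$. By the closed graph, there is $t>0$ such that $p(\chi_j)>0$ for all $j$ whenever $p\in\Pi(f)$ and $\|f\|\le t$.

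Let $p_0\in\Pi_0$ and $s\notin\supp p_0$. Choose continuous $h,\psi:K\to[0,1]$ with $h(s)=1$, $\psi=1$ on $\supp h$, and $p_0(\psi)=0$. Put
\[
g_j=t\psi+t(1-\psi)(\varphi_1+\cdots+\varphi_j),\qquad j=0,\ldots,m.
\]
We show by induction that $q(h)=0$ for all $q\in\Pi(g_j)$. Since $J(g_0)\le p_0(g_0)=0=J(0)$, every $q\in\Pi(g_0)$ has $q(\psi)=0$, which settles $j=0$. If the claim holds for $j-1$, then for every $\eps>0$ the function $\eps\chi_j-h$ has positive integral throughout $\Pi(g_{j-1})$. Also $g_j=g_{j-1}$ wherever this function is nonzero. Locality gives $q(h)\le\eps q(\chi_j)$ on $\Pi(g_j)$, and the claim follows for $j$. As $g_m=t$, no member of $\Pi_0$ has $s$ in its support.
\end{proof}

A \emph{test triple} consists of continuous $k_1,k_2,k_3:K\to[0,1]$ with disjoint supports $F_1,F_2,F_3$, each positive somewhere on $S$. Test triples exist by (I4). Given one, and a constant $c$, the closed graph yields a ball $N=\{f:\|f-c\|<\eta\}$ and $\kappa>0$ such that
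\[
p(k_i)\ge\kappa\qquad\text{for }i=1,2,3\text{ and all }p\in\Pi(N):=\bigcup_{f\in N}\Pi(f).
\]
Call such a ball \emph{adapted} to the triple. We repeatedly use the following consequence of Tietze's theorem: given finitely many disjoint closed sets, and a member of $N$ for each, some member of $N$ agrees with each given function on its set.

\begin{lemma}\label{l:thin}
Let $N$ be adapted to a test triple, and put $m(T)=\sup_{p\in\Pi(N)}p(T)$. Then $m(T_n)\to0$ for every sequence of disjoint open sets $T_n$. For every nonempty closed $A$, $m(\{0<\rho(\cdot,A)<r\})\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. The sets $T_n\setminus F_1$ and $T_n\setminus F_2$ cover $T_n$. After passing to a subsequence and relabelling, there are $\eps>0$, $f_n\in N$, $p_n\in\Pi(f_n)$ and continuous $\psi_n:K\to[0,1]$ with $\supp\psi_n\subseteq T_n\setminus F_1$ and $p_n(\psi_n)>\eps$.

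For small $t_n>0$, the function $g_n=f_n-t_n(\psi_n-\eps)$ lies in $N$. By Lemma~\ref{l:support}(iii), $q(\psi_n)\ge\eps$ for \emph{all} $q\in\Pi(g_n)$. Take $g_n'\in N$ equal to $g_n$ on $\supp\psi_n\cup F_2$ and to $c$ on $F_1$. Locality for the pair $(\psi_n,k_2)$ gives $q(\psi_n)\ge\eps\kappa$ on $\Pi(g'_n)$.

For any $M$, take $g\in N$ equal to $c$ on $F_1$ and to $g_n'$ on $\supp\psi_n$ for each $n\le M$. Locality for the pair $(\psi_n,k_1)$ gives $q(\psi_n)\ge\eps\kappa^2$ for all $q\in\Pi(g)$ and $n\le M$. Summing, $M\eps\kappa^2\le1$ for every $M$, which is absurd.

If the second claim fails, there is $\eps>0$ such that for each $r>0$ some $r'\in(0,r)$ satisfies $m(\{r'<\rho(\cdot,A)<r\})>\eps$. Iterating produces disjoint open sets that contradict the first claim.
\end{proof}

The \emph{spread} of a compact interval in $(0,\infty)$ is the ratio of its right endpoint to its left. The spread of $R_f(h,k)$ equals that of $R_f(k,h)$, and is at most the product of the spreads of $R_f(h,l)$ and $R_f(l,k)$.

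\begin{lemma}\label{l:single}
$\Pi_0$ consists of a single measure $\mu$.
\end{lemma}

\begin{proof}
Suppose that $p\ne p'$ both lie in $\Pi_0$, and fix distinct $s_1,s_2,s_3\in S$. We first find disjoint closed neighbourhoods $A_i$ of the $s_i$ such that the positive vectors $(p(A_i))_i$ and $(p'(A_i))_i$ are not proportional. If there are none, then $p'(A_i)=\alpha p(A_i)$ for each such triple. The factor $\alpha$ does not change when one of the sets is shrunk, so it is the same for all triples. A closed set $F$ avoiding $s_1,s_2,s_3$ can be added to $A_1$ once the triple is small enough, which gives $p'(F)=\alpha p(F)$. Shrinking $A_i$ to $s_i$ gives the same equality for $\{s_i\}$. Hence $p'=\alpha p$ and $p'=p$, a contradiction.

After relabelling, $p(A_1)/p(A_2)=\gamma\,p'(A_1)/p'(A_2)$ with $\gamma>1$. Fix $\lambda>1$ with $\lambda^6<\gamma$. Take a test triple with $F_i\subseteq A_i$ and an adapted ball $N$ of radius $\eta$ around $0$. By Lemma~\ref{l:thin} there are continuous $h_i,\psi_i:K\to[0,1]$ such that $h_i=1$ on $A_i$, $\psi_i=1$ on $\supp h_i$, the $\psi_i$ have disjoint supports, and
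\begin{equation}\label{e:sandwich}
\kappa\le q(A_i)\le q(h_i)\le q(\psi_i)\le\lambda q(A_i)\qquad\text{for all }q\in\Pi(N).
\end{equation}

Let $|a|,|b|<\eta$ and $f=a(\psi_1+\psi_2)+b\psi_3$. By locality $R_f(h_1,h_2)=R_a(h_1,h_2)$. Since $\Pi(a)=\Pi_0$, this interval has spread at least $\gamma/\lambda^2$. So for $i=1$ or $i=2$, the interval
\[
R_f(h_i,h_3)=R_{a\psi_i+b\psi_3}(h_i,h_3)
\]
has spread at least $\sqrt\gamma/\lambda$. By \eqref{e:sandwich}, $R_{a\psi_i+b\psi_3}(\psi_i,\psi_3)$ then has spread at least $\sqrt\gamma/\lambda^3>1$. The square $(-\eta,\eta)^2$ is thus covered by two sets that are null by Lemma~\ref{l:support}(vi), a contradiction.
\end{proof}

From now on, fix a test triple scaled so that $\mu(k_1)=\mu(k_2)=\mu(k_3)$. For each $c$, fix an adapted ball $N_c$ around $c$, and let $L_c$ be the open interval of constants in it.

\begin{lemma}\label{l:w}
There is a continuous $w:\R\to(0,\infty)$ such that $R_f(k_i,k_j)=\{w(a)/w(b)\}$ whenever $i\ne j$, $f\in N_c$ for some $c$, $f=a$ on $F_i$, and $f=b$ on $F_j$.
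\end{lemma}

\begin{proof}
Fix $c$, and write $[f_1,f_2,f_3]$ for a member of $N_c$ that equals $f_i$ on $F_i$. By locality, the interval in the statement depends only on $i,j,a,b$. It is $\{1\}$ when $a=b$, by comparison with the constant $a$. A function with the same value on two of the three sets then shows that the interval is unchanged when $i$ or $j$ is replaced by the third index. We may therefore denote it by $R(a,b)$.

We show that $R(a,b)$ is a singleton. By Lemma~\ref{l:support}(vi), there is a sequence of points $(s,t)\to(0,0)$ for which $R_g(k_1,k_2)$ is a singleton, where $g=[a,b,a]+sk_1+tk_2$. By locality and the closed graph, $R_g(k_3,k_1)=R_{a+sk_1}(k_3,k_1)$ shrinks to $\{1\}$. So the spread of $R_g(k_3,k_2)$ tends to $1$. Now let $g'=[b,b+tk_2,a]$. Then $R_{g'}(k_3,k_2)=R_g(k_3,k_2)$, and $R_{g'}(k_2,k_1)=R_{b+tk_2}(k_2,k_1)$ shrinks to $\{1\}$. Hence the spread of $R_{g'}(k_3,k_1)$ tends to $1$. But this interval is $R(a,b)$ for every $(s,t)$.

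Regard $R(a,b)$ as a positive number. The function $[a,b,c]$ shows that $R(a,b)=w_c(a)/w_c(b)$, where $w_c=R(\cdot,c)$. By the closed graph, $w_c$ is continuous on $L_c$. If $a,b\in L_c\cap L_{c'}$, then $R(a,b)$ can be computed from a function with values between $a$ and $b$, which lies in both balls. So $w_c/w_{c'}$ is constant on $L_c\cap L_{c'}$. Rescaling the $w_c$ successively along the real line gives $w$.
\end{proof}

For $f\in\mathcal C$, let $\mu_f$ be the probability measure whose density with respect to $\mu$ is proportional to $w(f)$. We use the following elementary fact twice. Let $O$ be open with $\mu(O)>0$, and suppose that $\mu_f(h)>0$ implies $p(h)\ge0$ for all $h\in\mathcal C$ supported in $O$. Then $p$ is a multiple of $\mu_f$ on $O$.

\begin{lemma}\label{l:local}
$\Pi(f)=\{\mu_f\}$ for every $c$ and every $f\in N_c$.
\end{lemma}

\begin{proof}
Let $\kappa$ and $m$ be those associated with $N_c$. First let $g\in N_c$ be locally constant on an open set $O$ with $\mu(K\setminus O)<\kappa$, and let $p\in\Pi(g)$. We claim that $p$ is a multiple of $\mu_g$ on $O$.

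Fix $i\in\{1,2\}$ and $h$ supported in $O\setminus F_i$. Take $g'\in N_c$ equal to $g$ on $\supp h$ and to $c$ on $F_i$. A partition of unity splits $h$ into finitely many pieces $h'$ such that $g$ equals a constant $a$ on $\supp h'$, and $\supp h'$ misses $F_j$ for some $j\ne i$. For such a piece, take $g''\in N_c$ equal to $a$ on $\supp h'\cup F_j$ and to $c$ on $F_i$. Comparison with the constant $a$ gives $R_{g''}(h',k_j)=\{\mu(h')/\mu(k_j)\}$. By locality and Lemma~\ref{l:w},
\[
R_{g'}(h',k_i)=R_{g''}(h',k_i)=\Big\{\frac{w(a)\mu(h')}{w(c)\mu(k_i)}\Big\}.
\]
Summing over the pieces, $q(h)$ has the sign of $\mu_g(h)$ for all $q\in\Pi(g')$. By locality, $\mu_g(h)>0$ implies $p(h)\ge0$. The sets $O\setminus F_1$ and $O\setminus F_2$ cover $O$, and both contain $O\cap F_3$, which has positive $\mu$-measure. So $p$ is a multiple of $\mu_g$ on each of them, and the two multiples agree. This proves the claim.

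Now let $f\in N_c$. Divide a compact subinterval of $L_c$ containing the range of $f$ into finitely many cells of length less than $1/n$. Each cell contains infinitely many disjoint open intervals. By Lemma~\ref{l:thin}, we can choose a nondegenerate closed interval inside each cell so that their union $E_n$ satisfies $m(f^{-1}(E_n))<1/n$. Let $\Psi_n$ be continuous and nondecreasing, fix the endpoints of the cells, and be locally constant off $E_n$. Then $g_n=\Psi_n\circ f$ lies in $N_c$, converges to $f$, and is locally constant on $O_n=K\setminus f^{-1}(E_n)$.

Take $p_n\in\Pi(g_n)$. The masses of $O_n$ under $p_n$, $\mu$ and $\mu_{g_n}$ all tend to $1$. By the claim, $p_n-\mu_{g_n}\to0$ in total variation. Thus $p_n\to\mu_f$, and $\mu_f\in\Pi(f)$.

Finally, suppose $p\in\Pi(f)$ and $p\ne\mu_f$. Choose $h$ with $p(h)<0<\mu_f(h)$. For small $t>0$ we have $\mu_{f+th}\in\Pi(f+th)$, so $\mu_{f+th}(h)\le0$ by Lemma~\ref{l:support}(iii). Letting $t\to0$ gives a contradiction.
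\end{proof}

\begin{lemma}\label{l:global}
$\Pi(f)=\{\mu_f\}$ for every $f\in\mathcal C$.
\end{lemma}

\begin{proof}
Call $f$ \emph{good} if $\Pi(f)=\{\mu_f\}$. Suppose that two open sets cover $K$, that their intersection meets $S$, and that $f$ agrees with a good function on each. Then $f$ is good. Indeed, by locality each $p\in\Pi(f)$ is a multiple of $\mu_f$ on either set, and the multiples agree.

Fix $M$. By Lemma~\ref{l:local} and compactness, there is $\ell>0$ such that every function with range in a subinterval of $[-M,M]$ of length at most $\ell$ is good. It suffices to show that this property passes from $\ell$ to $3\ell/2$. Let $f$ have range in $[a,a+3\theta]\subseteq[-M,M]$, where $0<2\theta\le\ell$.

Suppose first that $a+\theta<f(s)<a+2\theta$ for some $s\in S$. On the open sets $\{f<a+2\theta\}$ and $\{f>a+\theta\}$, the function $f$ agrees with the good functions $\min\{f,a+2\theta\}$ and $\max\{f,a+\theta\}$. So $f$ is good.

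In general, take disjoint closed balls $B_1,B_2,B_3$ around three points $s_i\in S$. For $i=1,2$, modify $f$ inside $B_i$ so that its value at $s_i$ is $a+3\theta/2$ and its range stays in $[a,a+3\theta]$. The modified function is good by the first case. The sets $K\setminus B_1$ and $K\setminus B_2$ cover $K$ and both contain $s_3$, so $f$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:core}]
Let $u'=w$ and $W(f)=\int u(f)\dd\mu$. Take $f,g\in V$ with $W(f)<W(g)$. For $t\in[0,1]$, define the number $s(t)$ by
\[
W(f_t)=(1-t)W(f)+tW(g),\qquad f_t=(1-t)f+tg+s(t).
\]
Then $s(0)=s(1)=0$, and $s$ is continuously differentiable by the implicit function theorem. Differentiation gives $\mu_{f_t}(\partial_tf_t)>0$. Hence, for $t>0$ and $t'$ slightly below $t$, we have $\mu_{f_t}(f_{t'}-f_t)<0$, and so $I(f_{t'})<I(f_t)$ by Lemma~\ref{l:global}. The continuous function $t\mapsto I(f_t)$ therefore attains its minimum only at $0$, and $I(f)<I(g)$. Taking one of the two functions to be constant gives $I=u^{-1}\circ W$.

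Since $I\le\mu$, we have $\int u(f)\dd\mu\le u(\mu(f))$ on $V$, and by approximation for all bounded Borel $f$. Some Borel set has measure $\lambda\in(0,1)$, so $\lambda u(a)+(1-\lambda)u(b)\le u(\lambda a+(1-\lambda)b)$ for all $a,b$. A continuous function with this property is concave.

Suppose that $u$ is not strictly concave, so that it is affine near some $c$. Choose a small $h\in V$ with $\mu(h)=0$ that is not $\mu$-almost everywhere zero. Then $I(c+h)=c$. For any $c'$, (I3) gives $\alpha>0$ with $\int u(c'+\alpha h)\dd\mu\ge u(c')$. So $u$ agrees with its tangent at $c'$ at points on both sides of $c'$, and is affine near $c'$. Hence $u$ is affine on $\R$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:wu} and Corollary~\ref{c:mult}}

(i)$\Rightarrow$(ii). Let $K$ be as in Section~\ref{s:setup}. Let $X_0$ consist of the streams $x=z+ae$ with $z$ finitely supported. The function $\hat x(d)=\sum_td_tz_t+a$ is the unique continuous extension of $\ip{\cdot}x$ from $D$ to $K$. Put $V=\{\hat x:x\in X_0\}$. A signed measure that annihilates $V$ is a multiple of the difference of two probability measures with the same means. By independence it is zero, so $V$ is dense in $\mathcal C$.

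Each $\hat x$ is bounded. By Axioms~\ref{a:mon}(a), \ref{a:cont} and \ref{a:sens}(a), there is a unique number $I(\hat x)$ with $x\sim I(\hat x)e$. It depends only on $\hat x$, is monotone in $\hat x$, and is continuous in $x\in X_0$. If $I(f)\ge I(g)$, then $I(f-t)=I(g)$ for some $t\ge0$, so Axiom~\ref{a:conv}(a) and monotonicity give quasiconcavity. Thus (I1) holds. Axioms~\ref{a:resp} and~\ref{a:dir} give (I2) and (I3).

To verify (I4), let $p\in\Pi_0$. For each $\eps>0$, Axiom~\ref{a:tail} gives $n$ with $\eps e-\tau^n\succ0$. In the total case, the long truncations of this stream are also preferred to $0$. Hence $\int\sum_{t\ge n}d_t\dd p\le\eps$, and $\int\|d\|_1\dd p<\infty$. In the average case, the stream itself lies in $X_0$. Hence $\int\sum_{t<n}d_t\dd p\ge1-\eps$, and as $\eps$ is arbitrary, $\|d\|_1=1$ almost surely. Since $D$ is closed, $p\in\Delta(D)$ in both cases.

Now let $x\succ0$. For some $\eps>0$, all long truncations of $x-\eps e$ are preferred to $0$. Dominated convergence gives $\int\ip dx\dd p\ge\eps$. By Axiom~\ref{a:sens}(b), $p$ is therefore not carried by two points.

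Proposition~\ref{p:core} now provides $u$ and $\mu\in\Delta(D)$ such that $\Phi$ represents $\succeq$ on $X_0$. We extend this to $\ell_\infty$. For $M>0$, the stream $-M\one$ is strictly preferred to some truncation $y$ of $-M\one-e$. All truncations of $-M\one$ are then preferred to $y$, and monotone convergence gives $\int u(-M\|d\|_1)\dd\mu\ge\Phi(y)>-\infty$. Also $u(M\|d\|_1)\le u(0)+u'(0)M\|d\|_1$. So $\Phi$ is finite, and by dominated convergence it is continuous along bounded, pointwise convergent sequences of streams.

If $x\succ y$, then $x-\eps e\succ y$ for some $\eps>0$. By Axiom~\ref{a:tail}, for each large $n$ we have $(x-\eps e)|_n0\succ y|_m0$ for all large $m$. Hence $\Phi(x)>\Phi(x-\eps e)\ge\Phi(y)$. If $x\succeq y$, then $x+\eps e\succ y$ for every $\eps>0$, so $\Phi(x)\ge\Phi(y)$. Thus $\Phi$ represents $\succeq$. Axiom~\ref{a:conv}(b) excludes an affine $u$, so $u$ is strictly concave.

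(ii)$\Rightarrow$(i). For $\|x\|_\infty\le M$, the integrand in \eqref{e:wu} lies between the integrable functions $u(\pm M\|d\|_1)$. Dominated convergence gives Axioms~\ref{a:cont} and~\ref{a:tail}. Axioms~\ref{a:conv}(a) and~\ref{a:sens}(a) are clear. For Axiom~\ref{a:conv}(b), take a stream whose evaluation is not almost surely constant and mix it with the multiple of $e$ indifferent to it. Each of the two conditions in Axiom~\ref{a:resp} implies
\[
u(\ip d{x'})-u(\ip d{y'})\ge u(\ip dx)-u(\ip dy),
\]
and integration proves that axiom.

By monotone convergence, the right derivative of $\alpha\mapsto\Phi(ae+\alpha x)$ at $0$ is $u'(a)\ip{\bar\mu}x$. If $ae+\alpha x\succeq ae$ with $\alpha>0$, strict concavity implies that either $\ip dx=0$ almost surely or $\ip{\bar\mu}x>0$. In both cases the conclusion of Axiom~\ref{a:dir} holds. We also have:
\begin{equation}\label{e:segment}
\text{Axiom~\ref{a:sens}(b) holds iff $\bar\mu$ lies on no segment $[d,d']$ with $d,d'\in D$.}
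\end{equation}
Indeed, $x\succ0$ implies $\ip{\bar\mu}x>0$, which gives ``only if''. Conversely, separate $\bar\mu$ from $[d,d']$ and subtract a multiple of $e$. This gives $x$ with $\ip dx,\ip{d'}x\le0<\ip{\bar\mu}x$, and $\alpha x\succ0$ for small $\alpha>0$. Since $D$ is independent and $\mu$ is not carried by two points, the condition in \eqref{e:segment} holds.

For uniqueness, let $(\tilde u,\tilde\mu)$ be another representation. Jensen's inequality gives $\tilde\mu\in\Pi_0=\{\mu\}$. The certainty equivalents under $u$ and $\tilde u$ agree on $V$, and hence on bounded Borel functions. Using two-valued functions, we see that the continuous function $\tilde u\circ u^{-1}$ preserves mixtures with a fixed weight $\lambda\in(0,1)$. It is therefore affine. The last sentence of the theorem follows from Lemma~\ref{l:pop}.

For the corollary, Axiom~\ref{a:inv} implies that $(u(\cdot+a),\mu)$ is a representation for each $a$. By uniqueness, $u'(b+a)u'(0)=u'(b)u'(a)$ for all $a,b$. As $u'$ is positive and strictly decreasing, it is a multiple of $\exp(-\,\cdot/\sigma)$ with $\sigma\in(0,\infty)$. The converse is immediate. \qed

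\subsection{Proof of Theorem~\ref{t:sharp}}

Take $\mu_1\ne\mu_2$ in $\Delta(D)$ with $\bar\mu_1=\bar\mu_2$, a measure $\mu_0\in\Delta(D)$ with full support, any $\mu_*\in\Delta(D)$, and $\eps\in(0,1/3)$. Put
\[
\nu=(1-3\eps)\mu_*+\eps(\mu_0+\mu_1+\mu_2),\qquad r=\eps(\mu_2-\mu_1).
\]
Then $r$ has a density $\zeta$ with respect to $\nu$, with $|\zeta|\le1$. For $\theta\in[0,1/4]$, the probability measure $\nu_\theta=\nu+\theta r$ has average $\bar\nu$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[2,\infty)$ and $|\chi'|\le1$. Let $\succeq_\theta$ be represented by $\int U_\theta(d,\ip dx)\dd\nu$, where
\[
U_\theta(d,a)=\int_0^a\exp(-b)\big(1+\theta\zeta(d)\chi(b)\big)\dd b.
\]

Each $U_\theta(d,\cdot)$ is strictly increasing and strictly concave. The derivative of the representing function at $ae$ in direction $x$ is $\exp(-a)\ip{\bar\nu}x$. The argument for (ii)$\Rightarrow$(i) above therefore gives Axioms~\ref{a:cont}, \ref{a:conv}, \ref{a:tail}, \ref{a:dir}, \ref{a:resp} and \ref{a:sens}(a), and gives \eqref{e:segment} with $\nu$ in place of $\mu$. Axiom~\ref{a:iue} is a special case of Axiom~\ref{a:resp}, and full support gives Axiom~\ref{a:mon}. If some rule in Theorem~\ref{t:wu}(ii) satisfies Axiom~\ref{a:sens}, let $\mu_*$ be its measure. The union of all segments $[d,d']$ is compact, so for small $\eps$ every $\succeq_\theta$ satisfies Axiom~\ref{a:sens}.

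It remains to show that some $\succeq_\theta$ has no representation \eqref{e:wu}. By the Cram\'er--Wold theorem there is a stream $x$ such that $X=\ip dx$ has different laws under $\mu_1$ and $\mu_2$. Its laws under the $\nu_\theta$ are then all different, and it has positive variance under each. After subtracting a multiple of $e$ and rescaling, $|X|\le1$ and $X$ has mean zero under every $\nu_\theta$. Let $\Lambda_\theta(s)=\log\int\exp(sX)\dd\nu_\theta$, and let $\kappa_j(\theta)=\Lambda_\theta^{(j)}(0)$ be the cumulants.

Suppose that $(u,\mu)$ represents $\succeq_\theta$. Computing the certainty equivalent of $ae-sx$ for $|s|\le1$ gives
\begin{equation}\label{e:two}
\int u(a-sX)\dd\mu=
\begin{cases}
u(a-\Lambda_0(s)),&a<-1,\\
u(a-\Lambda_\theta(s)),&a>3.
\end{cases}
\end{equation}
Let $v$ be the convolution of $u$ with a smooth, compactly supported probability density. Then $v$ is smooth, $v'>0$, and $v$ satisfies \eqref{e:two} for large $|a|$. Differentiate the first line twice at $s=0$ to get
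\[
v''(a)\int X^2\dd\mu=-v'(a)\kappa_2(0).
\]
Thus $\int X^2\dd\mu>0$, and on a left half-line $v$ is a positive affine transform of $-\exp(-\alpha_0a)$, where $\alpha_0=\kappa_2(0)/\int X^2\dd\mu$. Substituting back gives $\Lambda(\alpha_0s)=\alpha_0\Lambda_0(s)$, where $\Lambda(s)=\log\int\exp(sX)\dd\mu$. In the same way, the second line gives $\Lambda(\alpha_\theta s)=\alpha_\theta\Lambda_\theta(s)$ with $\alpha_\theta=\kappa_2(\theta)/\int X^2\dd\mu$. Comparing Taylor coefficients eliminates $\mu$:
\begin{equation}\label{e:cum}
\kappa_j(\theta)=\Big(\frac{\kappa_2(\theta)}{\kappa_2(0)}\Big)^{j-1}\kappa_j(0),\qquad j\ge2.
\end{equation}

Suppose that \eqref{e:cum} holds for all $\theta\in[0,1/4]$. Moments are affine in $\theta$, and $\kappa_4(\theta)=\int X^4\dd\nu_\theta-3\kappa_2(\theta)^2$. If $\kappa_2$ is not constant, then for $j=4$ the left side of \eqref{e:cum} is a polynomial of degree two, whereas the right side is zero or has degree three. So $\kappa_2$ is constant. By \eqref{e:cum} all cumulants are then constant, and the bounded variable $X$ has the same law under every $\nu_\theta$. This contradiction proves the first part of the theorem.

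For the last assertion, let $D$ be compact and dependent, so that it has at least three members. Either the preference just found satisfies (i) but not (ii) of Theorem~\ref{t:wu}, or every rule in (ii) violates (i). In both cases the equivalence fails. \qed

\subsection{Proofs of Proposition~\ref{p:compare} and Corollary~\ref{c:finite}}

(a) Axiom~\ref{a:resp} clearly implies the other two. Conversely, by linear independence every vector in $\R^D$ is the vector of evaluations of a stream, and Axiom~\ref{a:mon}(a) lets us regard $\succeq$ as an order on $\R^D$. Let $f,g,f',g'$ correspond to $x,y,x',y'$, and let $E$ be the set of individuals satisfying condition (a) of Axiom~\ref{a:resp}. Write $f_Eg$ for the vector equal to $f$ on $E$ and to $g$ elsewhere. If $f\succeq g$, then $f'_Eg\succeq f\succeq g\succeq g'_Eg$. Axiom~\ref{a:iue} gives $f'_Eg'\succeq g'$, and $f'\ge f'_Eg'$.

(b) Part (a) of Axiom~\ref{a:sens} is immediate. For part (b), it suffices to find a stream with value zero for $d$ and $d'$ and positive value for everyone else. In the finite case, linear independence provides one. In the exponential case, take the coefficients of the polynomial $(s-\delta)^2(s-\delta')^2$.

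(c) One of the two groups in Axiom~\ref{a:iue} has factors accumulating in $[0,1)$. By the identity theorem for power series, either $x=x'$ and $y=y'$, or $x=y$ and $x'=y'$. The conclusion of the axiom is trivial in both cases.

For the corollary, the independent case follows from (a), (b) and Theorem~\ref{t:wu}, because Axiom~\ref{a:mon}(b) then holds iff all weights are positive. The dependent case follows from Theorem~\ref{t:sharp}. \qed

\subsection{Proof of Proposition~\ref{p:examples}}

(a) The set $K$ is parametrized by the closure of $\Gamma$ in $[0,1]$. The coordinates $d_t$ and the constants span the polynomials in $\delta$, so the Weierstrass theorem gives independence. The parameter $\delta=1$ does not give a discount function, so $D$ is closed iff $\Gamma$ is relatively closed. In that case $B(D)$ is closed by Lemma~\ref{l:pop}. Conversely, let $B(D)$ be closed and let $\delta<1$ be a limit of points of $\Gamma$. Its discount function is a norm limit of members of $D$, and so equals some $\bar\mu$. By independence $\mu$ is the point mass at that function, whence $\delta\in\Gamma$. Finally, $D$ has uniform tails iff $\sup\Gamma<1$, and Lemma~\ref{l:pop}(ii) gives the last claim.

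In (b) and (c), the discount function is norm continuous in its parameters, so $D$ is compact. A compact population is independent iff no nonzero signed measure $r$ on it has $\int d_t\dd r=0$ for all $t$; such an $r$ has total mass zero because $\ip de=1$. This condition is unaffected by the normalization.

(b) For such an $r$, the function $s\mapsto\int(\alpha+s)^{-\gamma}\dd r$ is analytic near $0$ and vanishes at $s=1/t$ for all $t\ge1$. Hence $\int\alpha^{-\gamma-j}\dd r=0$ for all $j\ge0$. The Weierstrass theorem in the variable $1/\alpha$ gives $r=0$.

(c) If no two members share $\delta$, then $\beta$ is a continuous function of $\delta$ on a compact set. All moments of the measure $\beta\delta\dd r$ vanish, so $r=0$. For finite $Q$, write $d=(1-\beta)g_0+\beta g_\delta$, where the sequences $g_\delta=(\delta^t)_t$, $\delta\in[0,1)$, are linearly independent. A member whose $\delta$ is not shared cannot occur in a linear relation, and two members with the same $\delta$ span the plane of $g_0$ and $g_\delta$. So a relation exists exactly when three members share a value of $\delta$, or two different values are each shared. \qed

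\end{document}
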